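\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\ko}{\mathcal O}
\newcommand{\kq}{\mathcal Q}
\newcommand{\kz}{\mathcal Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\Db}{\mathbf{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\gen}{\langle\ke\rangle}

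\begin{document}

\title[Invertibility of $\IP$-twists]
{A short proof that $\IP$-twists are autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Twist functors are built from cones, and their definition gives no
visible reason for them to be invertible. For spherical twists
invertibility was established by Seidel and Thomas \cite{ST}. For the
twist $P=P_\ke$ along a $\IP^n$-object $\ke$ on a smooth projective
variety it is the main theorem of Huybrechts and Thomas
\cite[Prop.\ 2.6]{HT}. There are two standard routes to that theorem:

$\bullet$ The proof in \cite{HT} adapts an argument of Ploog \cite{Pl}.
One finds $P(\ke)$ by successive cancellations in a double cone,
examines $P$ on the spanning class $\{\ke\}\cup\ke^\perp$, and compares
its left and right adjoints. Two general criteria, one for full
faithfulness and one for equivalences \cite{Br}, then finish the proof.
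Spanning classes remain the method in later treatments and
generalizations such as \cite{Ad,BC,Ca,Gr}.

$\bullet$ Segal \cite[Sect.\ 4]{Se} writes $P$, under a formality
hypothesis, as the twist of a spherical functor defined on dg modules
over $\IC[h]$; see also \cite{AL2}. Invertibility then comes from the
theory of spherical functors \cite{AL1}.

\smallskip

We give a proof (Theorem \ref{main}) that rests on a two-line test: a
morphism is invertible if $\Ext^*(\ke,-)$ makes it so and its cone can
be built from $\ke$. The only computation is a natural isomorphism
$$\Ext^*(\ke,P(\kf))\cong\Ext^*(\ke,\kf)[-2n],$$
which comes from the snake lemma (Proposition \ref{shift}). The test is
then applied twice. The first application gives $P(\ke)\cong\ke[-2n]$,
and with it the action of $P$ on morphisms out of $\ke$. (The spanning
class argument also needs the action on $\Ext^*(\ke,\ke)$, a point left
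implicit in \cite{HT}.) The second shows that the unit of adjunction is
invertible.

Spanning classes, the two criteria, the left adjoint and the
cancellations all drop out, and no dg enhancement or formality statement
takes their place. From geometry we use only the projection formula,
flat base change and duality for a projection $X\times X\to X$. The
appendix recalls how these give the two standard formulae we need.

\smallskip

{\bf Attributions:} The definitions, the construction of the kernel, the
formula for $P(\ke)$ and the theorem are those of \cite{HT}, but no
result of that paper is assumed. Lemma \ref{test} is the familiar
observation that also underlies Ploog's spanning class. Lemma
\ref{period} is one period of the classical resolution of a truncated
polynomial ring, whose relevance to $\IP$-twists is explained by Grant
\cite{Gr} and is also visible in \cite{Se}. Proposition \ref{shift} is
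the analogue of the identity that intertwines the twist and cotwist of a
spherical functor (see \cite{Ad}), and the closing surjectivity argument
is a standard one. What is new, as far as we know, is the way the
theorem is deduced from these ingredients.

\section{$\IP^n$-objects and their modules}

Let $X$ be a smooth projective variety over $\IC$, with bounded derived
category of coherent sheaves $\Db(X)$. Pull-backs, push-forwards, duals
and tensor products are understood in the derived sense, and $\Cone(f)$
is the cone of a morphism $f$.

\begin{definition}[\cite{HT}]
Let $A:=\IC[h]/(h^{n+1})$ with $\deg h=2$. A $\IP^n$-object is an object
$\ke\in\Db(X)$ with $\Ext^*(\ke,\ke)\cong A$ as graded algebras and
$\ke\otimes\omega_X\cong\ke$.
\end{definition}

Fix such an object and an identification $\Ext^*(\ke,\ke)=A$, so that
$h$ is a morphism $\ke[-2]\to\ke$. For $\kf\in\Db(X)$ put
$$M(\kf):=\Ext^*(\ke,\kf)=\bigoplus_i\Hom(\ke[-i],\kf).$$
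Precomposition makes this a finite-dimensional graded $A$-module, and
$M$ turns distinguished triangles into long exact sequences of
$A$-modules. Let $\gen\subset\Db(X)$ be the smallest strictly full
triangulated subcategory containing $\ke$.

\begin{lemma}\label{test}
If $M(f)$ is bijective and $\Cone(f)\in\gen$, then $f$ is an
isomorphism.
\end{lemma}

\begin{proof}
Let $\kz=\Cone(f)$. The objects $\kg$ with $\Ext^*(\kg,\kz)=0$ form a
triangulated subcategory. It contains $\ke$, hence also $\kz$, so
$\id_\kz=0$.
\end{proof}

\begin{lemma}\label{period}
Every graded $A$-module $N$ sits in an exact sequence of graded
$A$-modules, natural in $N$,
$$0\to N[-2n-2]\to(N\otimes_\IC A)[-2]\xrightarrow{\ d\ }
N\otimes_\IC A\xrightarrow{\ \mu\ }N\to0.$$
Here $A$ acts on the second factor of $N\otimes_\IC A$, and
$$d(m\otimes a)=mh\otimes a-m\otimes ha,\qquad \mu(m\otimes a)=ma.$$
\end{lemma}

\begin{proof}
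Let $x$ be a variable of degree $2$, acting on $N$ as $h$ and on
$N\otimes\IC[x]$ through the second factor. Division by the monic
polynomial $x-h$ gives an exact sequence of $\IC[x]$-modules
$$0\to(N\otimes\IC[x])[-2]\xrightarrow{\ h\otimes1-1\otimes x\ }
N\otimes\IC[x]\to N\to0.$$
Multiplication by $x^{n+1}$ is zero on $N$, and is injective on
$N\otimes\IC[x]$ with cokernel $N\otimes A$. Apply the snake lemma.
\end{proof}

\section{$\IP^n$-twists are invertible}

Let $\pi_1,\pi_2:X\times X\to X$ be the projections. A kernel
$\kk\in\Db(X\times X)$ defines two functors
$$\Phi_\kk(\kf)=\pi_{2*}(\pi_1^*\kf\otimes\kk),\qquad
\Psi_\kk(\kg)=\pi_{1*}\big(\kk^\vee\otimes(\omega_X\boxtimes\kg)\big)
[\dim X].$$
Both expressions are exact in $\kk$, the second contravariantly. Write
$\tr:\ke^\vee\boxtimes\ke\to\ko_\Delta$ for restriction to the diagonal
followed by contraction, and $h^\vee$ for the transpose of $h$. The two
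standard formulae are the following (see the appendix).

\smallskip

(F1) Naturally in $\kf$, one has
$\Phi_{\ke^\vee\boxtimes\ke}(\kf)\cong M(\kf)\otimes_\IC\ke$. The
morphisms $h^\vee\boxtimes\id$ and $\id\boxtimes h$ act as $h$ on the
first and second factor respectively, and $\tr$ acts as the evaluation
map $M(\kf)\otimes\ke\to\kf$.

\smallskip

(F2) Naturally in $\kf$, $\kg$ and $\kk$, one has
$$\Hom(\Phi_\kk(\kf),\kg)\cong\Hom(\kf,\Psi_\kk(\kg)).$$
Moreover, $\Psi_{\ke^\vee\boxtimes\ke}(\kg)\cong
(\ke\otimes\omega_X)\otimes_\IC M(\kg)[\dim X]$.

\smallskip

We recall the kernel of the twist. Set
$H:=h^\vee\boxtimes\id-\id\boxtimes h$ and form the distinguished
triangle
\begin{equation}\label{T1}
(\ke^\vee\boxtimes\ke)[-2]\xrightarrow{\ H\ }\ke^\vee\boxtimes\ke
\xrightarrow{\ \alpha\ }\kh\xrightarrow{\ \beta\ }
(\ke^\vee\boxtimes\ke)[-1].
\end{equation}
Adjunction for the diagonal embedding identifies
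$\Ext^i(\ke^\vee\boxtimes\ke,\ko_\Delta)$ with $\Ext^i(\ke,\ke)$, and
sends $\tr\circ H$ to $h-h=0$. So $\tr=t\circ\alpha$ for some
$t:\kh\to\ko_\Delta$, which is unique because $\Ext^1(\ke,\ke)=0$.
Complete $t$ to a distinguished triangle
\begin{equation}\label{T2}
\kq[-1]\xrightarrow{\ \gamma\ }\kh\xrightarrow{\ t\ }\ko_\Delta
\xrightarrow{\ \eta\ }\kq.
\end{equation}

\begin{definition}[\cite{HT}]
The $\IP^n$-twist along $\ke$ is the functor $P=P_\ke:=\Phi_\kq$.
\end{definition}

By (F1) and \eqref{T1}, the functor $\Phi_\kh$ takes values in $\gen$.
Hence, for every $\kf$,
\begin{equation}\label{cone}
\Cone\big(\eta_\kf:\kf\to P(\kf)\big)\cong\Phi_\kh(\kf)[1]\in\gen.
\end{equation}

\begin{proposition}\label{shift}
There is an isomorphism of graded $A$-modules
$$\theta_\kf:M(\kf)[-2n]\xrightarrow{\ \sim\ }M(P(\kf)),$$
natural in $\kf\in\Db(X)$.
\end{proposition}

\begin{proof}
Apply $\kk\mapsto M(\Phi_\kk(\kf))$ to \eqref{T1} and \eqref{T2}, and
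mark the induced maps by a star. By (F1), $H_*$ and $t_*\alpha_*$ are
the maps $d$ and $\mu$ of Lemma \ref{period} for $N=M(\kf)$. So
$t_*\alpha_*$ is surjective, with kernel $\im H_*=\ker\alpha_*$. In
other words, $t_*$ maps $\im\alpha_*=\ker\beta_*$ isomorphically onto
$M(\kf)$. Thus $\gamma_*$ is injective, and $\ker t_*$ is a complement
to $\ker\beta_*$. This gives isomorphisms
$$M(P(\kf))[-1]\xrightarrow{\ \gamma_*\ }\ker t_*
\xrightarrow{\ \beta_*\ }\im\beta_*=(\ker d)[1]\cong M(\kf)[-2n-1],$$
each of which is $A$-linear and natural in $\kf$.
\end{proof}

The linearity of $\theta$ determines $P$ on the object $\ke$, and its
naturality determines $P$ on morphisms.

\begin{corollary}\label{onE}
One has $P(\ke)\cong\ke[-2n]$, and for all $\kf$ and $i$ the map
$$P:\Hom(\ke[i],\kf)\to\Hom(P(\ke[i]),P(\kf))$$
is bijective.
\end{corollary}

\begin{proof}
The element $u:=\theta_\ke(\id_\ke)$ is a morphism $\ke[-2n]\to P(\ke)$.
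By $A$-linearity $M(u)=\theta_\ke$, and by \eqref{cone} both ends of $u$
lie in $\gen$. So $u$ is an isomorphism by Lemma \ref{test}.

As $P$ commutes with shifts, we may take $i=0$. For $f:\ke\to\kf$,
naturality gives $\theta_\kf(f)=P(f)\circ u$. Since $\theta_\kf$ and $u$
are isomorphisms, $f\mapsto P(f)$ is bijective.
\end{proof}

\begin{theorem}[Huybrechts--Thomas]\label{main}
The twist $P_\ke:\Db(X)\to\Db(X)$ along any $\IP^n$-object $\ke$ is an
equivalence.
\end{theorem}

\begin{proof}
By (F2), $R:=\Psi_\kq$ is right adjoint to $P$. To prove that $P$ is
fully faithful, we apply Lemma \ref{test} to the unit $v:\kf\to RP(\kf)$.
Adjunction identifies the components of $M(v)$ with the maps of
Corollary \ref{onE}, so $M(v)$ is bijective. It remains to see that
$\Cone(v)\in\gen$.

Use (F2) to identify $\Psi_{\ko_\Delta}$ with the identity. Then
$\eta:\ko_\Delta\to\kq$ induces a morphism
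$\varepsilon:RP(\kf)\to P(\kf)$ with cone $\Psi_\kh(P(\kf))$. This cone
lies in $\gen$, by \eqref{T1}, (F2) and $\ke\otimes\omega_X\cong\ke$.
Naturality of the adjunction in the kernel says that the square
$$\xymatrix{
\Hom(P(\kf),P(\kf))\ar[r]^-{\sim}\ar[d]_{-\circ\eta_\kf}&
\Hom(\kf,RP(\kf))\ar[d]^{\varepsilon\circ-}\\
\Hom(\kf,P(\kf))\ar@{=}[r]&\Hom(\kf,P(\kf))}$$
commutes. Evaluating on the identity gives $\varepsilon\circ v=\eta_\kf$.
The octahedral axiom now provides a distinguished triangle
$$\Cone(v)\to\Cone(\eta_\kf)\to\Cone(\varepsilon)\to\Cone(v)[1],$$
so $\Cone(v)\in\gen$ by \eqref{cone}. Hence $v$ is an isomorphism and
$P$ is fully faithful.

The essential image of $P$ is therefore a triangulated subcategory. It
contains $\ke\cong P(\ke[2n])$, and so all of $\gen$. For any $\kf$ it
thus contains both the target and the cone of $\eta_\kf:\kf\to P(\kf)$,
and hence $\kf$ itself.
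\end{proof}

\begin{remark}
The two conditions on a $\IP^n$-object play separate roles. The ring
structure of $\Ext^*(\ke,\ke)$ alone gives Proposition \ref{shift} and
Corollary \ref{onE}. The condition $\ke\otimes\omega_X\cong\ke$ is used
once, to place $\Cone(\varepsilon)$ in $\gen$.
\end{remark}

\section{Appendix}

The formulae (F1) and (F2) are textbook facts (cf.\ \cite[Ch.\ 5 and
8]{Hu}), valid for any object $\ke$ and any $h\in\Ext^2(\ke,\ke)$. We
derive them in order to exhibit the naturality used above.

The projection formula and flat base change give
$$\pi_{2*}(\kg_1\boxtimes\kg_2)\cong
\mathbf R\Gamma(X,\kg_1)\otimes_\IC\kg_2\cong
H^*(X,\kg_1)\otimes_\IC\kg_2,$$
and likewise for $\pi_1$. Both isomorphisms are natural in $\kg_1$ and
$\kg_2$, the second because taking cohomology is an equivalence from the
derived category of vector spaces to graded vector spaces.

Taking $\kg_1=\kf\otimes\ke^\vee$ and $\kg_2=\ke$ yields the isomorphism
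in (F1), and naturality in $\kg_1$ and $\kg_2$ identifies the actions of
$h^\vee\boxtimes\id$ and $\id\boxtimes h$. Restriction to the diagonal
induces the evaluation of sections
$H^*(X,\kf\otimes\ke^\vee)\otimes\ke\to\kf\otimes\ke^\vee\otimes\ke$.
Followed by contraction, this is the evaluation map
$M(\kf)\otimes\ke\to\kf$.

The adjunction in (F2) is due to Mukai (see \cite[Prop.\ 5.9]{Hu}).
Grothendieck--Verdier duality \cite[Sect.\ 3.4]{Hu} says that $\pi_{2*}$
has right adjoint $\kg\mapsto(\omega_X\boxtimes\kg)[\dim X]$. Therefore
\begin{align*}
\Hom(\Phi_\kk(\kf),\kg)
&\cong\Hom\big(\pi_1^*\kf\otimes\kk,\,
(\omega_X\boxtimes\kg)[\dim X]\big)\\
&\cong\Hom\big(\pi_1^*\kf,\,
\kk^\vee\otimes(\omega_X\boxtimes\kg)[\dim X]\big)\\
&\cong\Hom(\kf,\Psi_\kk(\kg)),
\end{align*}
and each step is natural in all three variables. Finally,
\begin{align*}
\Psi_{\ke^\vee\boxtimes\ke}(\kg)
&\cong\pi_{1*}\big((\ke\otimes\omega_X)\boxtimes
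(\ke^\vee\otimes\kg)\big)[\dim X]\\
&\cong(\ke\otimes\omega_X)\otimes_\IC M(\kg)[\dim X].
\end{align*}

\end{document}
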